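\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ns}{\mathfrak{ns}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Vm}{V_{\mathbf{m}}}
\newcommand{\half}{\tfrac{1}{2}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\title{{\bf Vertex tensor categories for the $N=2$ unitary minimal
models from one fermionic relation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the theorem of Huang and Milas on intertwining
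operators and vertex tensor categories for the $N=2$ unitary minimal
models and their extensions. Rationality and the convergence and
extension property are both deduced from a single relation among the
modes of a supercurrent.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The unitary minimal models of the $N=2$ Neveu-Schwarz algebra, with
central charges $c_m=3m/(m+2)$, are the building blocks of Gepner's string
vacua \cite{G}, and hence of the mirror construction of Greene and Plesser
\cite{GP}. Huang and Milas \cite{HM2} constructed the vertex tensor
categories and intertwining operator superalgebras of these models and of
related ones. They did so by verifying the hypotheses of the general
theory of Huang and Lepowsky \cite{HL1}, \cite{HL2}, \cite{H1},
\cite{H2}. The main hypothesis is the convergence and extension property
for products of intertwining operators.

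Their verification has three large inputs. The first is Adamovi\'c's
classification and complete reducibility theorem \cite{A1}, \cite{A2},
which uses D\"orrzapf's embedding diagrams \cite{D}. The second is the
anti-Kazama-Suzuki decomposition \cite{FST1}. The third is the
corresponding convergence theorem for $\widehat{\mathfrak{sl}}_2$
\cite{HL3}. The shortest later route known to us starts from Adamovi\'c's
regularity theorem \cite{A3}, whose proof also passes through
$\widehat{\mathfrak{sl}}_2$. Regularity implies $C_2$-cofiniteness
\cite{L2}, \cite{DH}, and one then applies Huang's general theorem on
differential equations \cite{H4} (see also \cite{CKM}, \cite{H5}).

Here we verify the hypotheses without any of these results. We use only
the relation
\begin{equation}\label{field}
G^{\pm}(x)\,\partial G^{\pm}(x)\cdots\partial^{m}G^{\pm}(x)=0,
\end{equation}
the Poincar\'e-Birkhoff-Witt (PBW) theorem, basic vertex algebra calculus
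and the local form of solutions of a differential equation with a simple
pole. The relation makes two ladder operators nilpotent, and this
determines the possible lowest weights. Two weight inequalities then give
complete reducibility. The same relation gives cofiniteness, after which
one recursion produces a first-order system with simple poles. The argument
treats all the extensions at once, and it gives convergence for any number
of intertwining operators. As in \cite{HM2}, the general theory is quoted
in the last section to pass from the hypotheses to the categories.

Several ideas are borrowed. The relation (\ref{field}) appears in
\cite{A2} and is the basis of the semi-infinite construction of Feigin,
Semikhatov and Tipunin \cite{FST2}. Our spaces $\Omega_\theta$ consist of
the extremal vectors of \cite{FST1}. The splitting of extensions by duality
is standard and is used in \cite{A2}. The cofiniteness condition is Nahm's
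\cite{N}. Huang \cite{H4} derived differential equations from it and used
complete reducibility to exclude logarithms. We follow that plan, but we
choose the test function as in the bimodule theory of Frenkel and Zhu
\cite{FZ}, so that the simple poles are visible at once and no Noetherian or
filtration argument is needed. Lemma \ref{hom} is a form of a theorem of
Li \cite{L1}. What we believe to be new is the elementary passage from
(\ref{field}) to complete reducibility and cofiniteness, and the resulting
short proof.

Section 1 fixes notation. Section 2 treats the representation theory.
The convergence and extension property is proved in Section 3, and the
consequences for tensor categories are drawn in Section 4.

\section{The $N=2$ superconformal algebras and their modules}

We use the language of \cite{FHL}, with the usual sign rule, and write
$\N=\{0,1,2,\dots\}$. A module for a vertex operator superalgebra is graded
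by $L(0)$-eigenvalues, is lower truncated and has finite-dimensional weight
spaces. For a generalized module the last two conditions are dropped, and
for a weak module no grading by weights is required. All modules are graded by
parity $|\cdot|$, and ``homogeneous'' refers to both weight and parity. We
write $W'$ for the graded dual of $W$, $\overline{W}$ for its algebraic
completion and $a^{T}$ for the transpose of an operator $a$. The span of
the vectors $u_{-1}w$, with $w\in W$ and $u$ of positive weight, is
denoted by $C_1(W)$.

We use the Jacobi identity for an intertwining operator $\Y$ in the
following form. Let $g(y)\in\C[y^{\pm1},(y-z)^{-1}]$ have expansions
$g^{\infty}$ at $\infty$, $g^{0}$ at $0$ and $\sum_l g_l(y-z)^l$ at $z$.
Then
\begin{multline}\label{jacobi}
\Res_y g^{\infty}(y)Y(u,y)\Y(w,z)
-(-1)^{|u||w|}\Res_y g^{0}(y)\Y(w,z)Y(u,y)\\
=\sum_l g_l\,\Y(u_lw,z).
\end{multline}
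When $g$ is a Laurent polynomial, this is the commutator formula.

The $N=2$ Neveu-Schwarz algebra $\ns$ acts on a module of central charge
$c$ by even operators $L(l)$, $J(l)$ ($l\in\Z$) and odd operators
$G^{\pm}(r)$ ($r\in\Z+\half$). The $L(l)$ satisfy the Virasoro relations,
and
\begin{align*}
[J(l),J(l')]&=\tfrac{c}{3}l\delta_{l+l',0},&
[L(l),J(l')]&=-l'J(l+l'),\\
[J(l),G^{\pm}(r)]&=\pm G^{\pm}(l+r),&
[L(l),G^{\pm}(r)]&=(\tfrac{l}{2}-r)G^{\pm}(l+r),
\end{align*}
\begin{gather*}
[G^{+}(r),G^{-}(s)]=2L(r+s)+(r-s)J(r+s)
+\tfrac{c}{3}(r^2-\tfrac14)\delta_{r+s,0},\\
[G^{\pm}(r),G^{\pm}(s)]=0.
\end{gather*}
The eigenvalues of $L(0)$ and $J(0)$ are called \emph{weight} and
\emph{charge}, and an \emph{eigenvector} is a common eigenvector of the
two. The subalgebras $\ns^{+}$ and $\ns^{-}$ are spanned by the modes of
positive and of negative index. A vector killed by $\ns^{+}$ is
\emph{singular}. \emph{Conjugation} is the automorphism that fixes $L$,
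sends $J$ to $-J$ and exchanges $G^{+}$ with $G^{-}$. The anti-involution
\begin{equation}\label{anti}
L(l)\mapsto L(-l),\qquad J(l)\mapsto J(-l),\qquad
G^{\pm}(r)\mapsto G^{\mp}(-r)
\end{equation}
defines a nondegenerate contravariant form on each irreducible lowest
weight module $L(c,h,q)$. Distinct eigenspaces are orthogonal for this form.

The module $L(c,0,0)$ is a vertex operator superalgebra generated by the
fields $L$, $J$ and $G^{\pm}(x)=\sum_r G^{\pm}(r)x^{-r-3/2}$. A vertex
operator superalgebra is \emph{$N=2$ superconformal} if its Virasoro field
is extended to such a quadruple of fields, with $J(0)$ diagonalizable and
with integral charges giving the parity. For positive integers
$m_1,\dots,m_n$, put
\[
\Vm=L(c_{m_1},0,0)\otimes\cdots\otimes L(c_{m_n},0,0),\qquad
D=2\prod_{i=1}^{n}(m_i+2).
\]

\begin{defn}[\cite{HM2}]
The class $\mathcal{C}_{m_1;\dots;m_n}$ consists of the $N=2$
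superconformal vertex operator superalgebras that contain $\Vm$ as a
vertex operator subalgebra. As in \cite{FHL}, a subalgebra has the same
Virasoro element as the whole algebra.
\end{defn}

\section{Representations of the unitary minimal $N=2$ vertex operator
superalgebras}

In this section we prove the relation (\ref{field}) and deduce complete
reducibility and cofiniteness from it. We begin with a single factor, so
fix $m\ge1$ and let $c=c_m$.

For an $\ns$-module and $\theta\in\Z$, let $\Omega_\theta$ be the space of
vectors killed by
\[
L(l),\ J(l)\ \ (l>0),\qquad G^{+}(r)\ \ (r>-\theta),\qquad
G^{-}(r)\ \ (r>\theta).
\]
Thus $\Omega_0$ is the space of singular vectors. On $\Omega_\theta$ define
\begin{gather*}
e=G^{+}(-\theta-\half),\qquad f=G^{-}(\theta-\half),\qquad
\mathbf{h}=L(0)-\half\theta^2,\qquad \mathbf{q}=J(0)-\theta,\\
\chi(r)=2\mathbf{h}-2r\mathbf{q}-\tfrac{2}{m+2}(r^2-\tfrac14).
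\end{gather*}

\begin{lemma}\label{ladder}
\begin{enumerate}
\item The operators $e$ and $f$ map $\Omega_\theta$ to $\Omega_{\theta+1}$
and $\Omega_{\theta-1}$, respectively, and commute with $\mathbf{h}$ and
$\mathbf{q}$. On $\Omega_\theta$ we have $fe=\chi(\theta+\half)$ and
$ef=\chi(\theta-\half)$.
\item Let $x\in\Omega_\theta$ be an eigenvector and let $t\in\N$. Suppose
that an eigenvector in $U(\ns)x$ has charge exceeding that of $x$ by $t$.
Then its weight exceeds that of $x$ by at least $\theta t+t^2/2$, with
equality only if it is a multiple of $e^tx$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $x\in\Omega_\theta$. The bracket of $G^{+}(-\theta-\half)$ with any
mode in the definition of $\Omega_{\theta+1}$ kills $x$. Each of these
modes also kills $x$, except for $G^{+}(-\theta-\half)$ itself, whose square is
zero. So $ex\in\Omega_{\theta+1}$. Since $e$ raises the charge by $1$ and the
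weight by $\half(\theta+1)^2-\half\theta^2$, it commutes with $\mathbf{h}$
and $\mathbf{q}$. Conjugation gives the same statements for $f$. Finally,
$fe$ and $ef$ act on $\Omega_\theta$ as
\[
[G^{+}(-r),G^{-}(r)]=2L(0)-2rJ(0)+\tfrac{c}{3}(r^2-\tfrac14)
\]
with $r=\theta+\half$ and $r=\theta-\half$, respectively. This operator is
$\chi(r)$, because $\theta^2-2r\theta=\frac14-r^2$ and
$1-\frac{c}{3}=\frac{2}{m+2}$.

2. By PBW, $U(\ns)x$ is spanned by monomials applied to $x$, whose factors are
$L(-l)$ and $J(-l)$ with $l>0$, distinct $G^{+}(-r)$ with $r>\theta$, and
distinct $G^{-}(s)$ with $s<\theta$. In a monomial of charge $t$, pair each
$G^{-}(s)$ with some $G^{+}(-r)$. Each pair raises the weight by $r-s>0$.
The $t$ unpaired factors $G^{+}(-r)$ raise it by at least
$(\theta+\half)+\cdots+(\theta+t-\half)=\theta t+t^2/2$. Equality holds
only for the monomial $e^t$.
\end{proof}

\begin{prop}\label{relation}
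On every weak $L(c_m,0,0)$-module, for both signs and every $a$,
\begin{equation}\label{modes}
\sum_{\substack{r_0<\cdots<r_m\\ r_0+\cdots+r_m=a}}\
\prod_{i<j}(r_j-r_i)\ G^{\pm}(r_0)\cdots G^{\pm}(r_m)=0.
\end{equation}
\end{prop}

\begin{proof}
The vacuum lies in $\Omega_1$, with $\mathbf{h}=-\half$ and
$\mathbf{q}=-1$. For these values
$\chi(m+\frac32)=-1+(2m+3)-2(m+1)=0$. So the vector
\[
v=e^{m+1}\mathbf{1}=G^{+}(-m-\tfrac32)\cdots G^{+}(-\tfrac32)\mathbf{1}
\]
satisfies $fv=0$, and $(v,v)=(e^m\mathbf{1},fv)=0$. By Lemma
\ref{ladder}(2), $v$ spans its eigenspace. The form is nondegenerate, so
$v=0$.

The modes of $G^{+}$ anticommute, so $Y(v,x)$ is a nonzero constant times
the product in (\ref{field}). Its coefficients are the sums (\ref{modes})
up to a nonzero constant, since $\det\bigl(\binom{-r_j-3/2}{i}\bigr)_{i,j}$
is a nonzero multiple of the Vandermonde determinant. Conjugation gives the
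other sign.
\end{proof}

Call an $\ns$-module of central charge $c_m$ \emph{integrable} if each
vector is killed by all modes of large index and (\ref{modes}) holds.
This property passes to subquotients and is preserved by conjugation. When
(\ref{modes}) is applied to a vector in $\Omega_\theta$, with $a$ the
largest value for which some term can be nonzero, only one term remains. Hence, in
an integrable module,
\begin{equation}\label{nil}
e^{m+1}=f^{m+1}=0\quad\mbox{on every }\Omega_\theta.
\end{equation}

\begin{prop}\label{lowest}
In an integrable module, $\Omega_0$ is spanned by eigenvectors whose weight
and charge are
\[
h_m^{j,k}=\frac{jk-\frac14}{m+2},\qquad q_m^{j,k}=\frac{j-k}{m+2},
\qquad j,k\in\half+\N,\quad j+k\le m+1.
\]
If $w$ is such an eigenvector, then $e^{k-1/2}w$ generates $U(\ns)w$ and
$e^{k+1/2}w=0$.
\end{prop}

\begin{proof}
By (\ref{nil}), $f^{m+1}e^{m+1}=e^{m+1}f^{m+1}=0$. By Lemma
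\ref{ladder}(1), this says that
\begin{equation}\label{two}
\prod_{i=0}^{m}\chi(\theta+\half+i)=0,\qquad
\prod_{i=0}^{m}\chi(\theta-\half-i)=0\qquad\mbox{on }\Omega_\theta.
\end{equation}
Take $\theta=0$. The lines $\chi(r)=0$ in the
$(\mathbf{h},\mathbf{q})$-plane meet pairwise transversally. No three of
them meet, since $\chi$ has degree $2$ in $r$. So the quotient of
$\C[\mathbf{h},\mathbf{q}]$ by the two products is a finite product of
copies of $\C$, one for each pair $j,k\in\{\half,\dots,m+\half\}$, namely
for the point at which
\[
\chi(r)=-\tfrac{2}{m+2}(r+j)(r-k).
\]
Comparing coefficients shows that this point is $(h_m^{j,k},q_m^{j,k})$.

Let $w\ne0$ have these eigenvalues and put $x=e^{k-1/2}w$. Then
$f^{k-1/2}x=\chi(\half)\cdots\chi(k-1)w$ is a nonzero multiple of $w$. So
$x\ne0$, and $x$ generates $U(\ns)w$. The second identity in (\ref{two}),
applied to $x\in\Omega_{k-1/2}$, shows that $-j\ge k-1-m$. The first,
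applied to $ex\in\Omega_{k+1/2}$, shows that $ex=0$, because $\chi(r)\neq0$
for $r>k$.
\end{proof}

\begin{prop}\label{irred}
In an integrable module, every singular eigenvector $w$ generates an
irreducible submodule.
\end{prop}

\begin{proof}
Suppose not. Then $U(\ns)w$ contains a singular eigenvector $w'$ whose
weight and charge exceed those of $w$ by some $\ell>0$ and $d\in\Z$. After
conjugation we may assume that $d\ge0$. Let $(j,k)$ and $(j',k')$ be the labels
of $w$ and $w'$, so that
\[
\ell=\frac{j'k'-jk}{m+2}<k'.
\]
The vector $y=e^{k'-1/2}w'$ is nonzero. Its charge and weight exceed those
of $w$ by $d+k'-\half$ and $\ell+\half(k'-\half)^2$. Lemma \ref{ladder}(2)
for $w\in\Omega_0$ gives $\ell\ge d(k'-\half)+d^2/2$. Since $\ell<k'$, we
must have $d=0$.

Thus $j'-j=k'-k$. Calling this integer $t$, we have
$\ell=t(j+k')/(m+2)$. So $t>0$, and $j+k'<j'+k'\le m+1$ gives $\ell<t$.

On the other hand, $x=e^{k-1/2}w$ generates $U(\ns)w$. It lies in
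$\Omega_{k-1/2}$ and is killed by $e$, so it also lies in $\Omega_{k+1/2}$.
The charge and weight of $y$ exceed those of $x$ by $t$ and
$\ell+(k-\half)t+t^2/2$. Lemma \ref{ladder}(2) with $\theta=k+\half$ gives
$\ell\ge t$, a contradiction.
\end{proof}

Let $\mathfrak{c}$ be the span of all the modes in $\ns^{-}$ other than
$L(-1)$ and $G^{\pm}(-\half)$. It is an ideal of $\ns^{-}$, and it contains
every mode that raises the weight by more than $1$.

\begin{prop}\label{cofinite}
Let $w$ be a singular eigenvector in an integrable module and put
$W=U(\ns)w$. Then $L(-1)^{m+1}w\in\mathfrak{c}W$.
\end{prop}

\begin{proof}
By (\ref{nil}),
\[
G^{-}(\half)\cdots G^{-}(m-\half)\cdot
G^{+}(-m-\half)\cdots G^{+}(-\half)w=0.
\]
The $m$ operators $G^{-}(s)$ kill $w$. By the Leibniz rule, the left side
is therefore a signed sum of vectors $a_m\cdots a_0w$, in which $a_i$ is an
iterated bracket of $G^{+}(-i-\half)$ with some of the $G^{-}(s)$, and each
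$G^{-}(s)$ is used once. Each product $a_m\cdots a_0$ raises the weight by
$m+\half$.

Suppose that some $a_i$ is not in $\ns^{-}$. Moving it to the right and
using PBW, we rewrite the term using products of at most $m$ modes in
$\ns^{-}$. In each such product some factor raises the weight by more than
$1$, so the term lies in $\mathfrak{c}W$.

Now suppose that all the $a_i$ are in $\ns^{-}$ and that the term is not in
$\mathfrak{c}W$. Then each of $a_1,\dots,a_m$ involves some $G^{-}(s)$, hence
exactly one, and so raises the weight by exactly $1$. This leaves the single
term with $a_0=G^{+}(-\half)$ and
\[
a_i=[G^{-}(i-\half),G^{+}(-i-\half)]=2L(-1)-2iJ(-1),\qquad 1\le i\le m.
\]
We conclude that $L(-1)^mG^{+}(-\half)w\in\mathfrak{c}W$. By conjugation the
same holds for $G^{-}$. The result follows, since $\mathfrak{c}W$ is stable
under $\ns^{-}$ and $[G^{+}(-\half),G^{-}(-\half)]=2L(-1)$.
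\end{proof}

We now pass to $\Vm$. Let $\g$ be the direct sum of $n$ copies of $\ns$,
with subalgebras $\g^{\pm}$. Weights now refer to the total $L(0)$. A
$\g$-module is \emph{integrable} if it is integrable for the $i$-th summand
with $m=m_i$, for every $i$. A weak $\Vm$-module is an integrable
$\g$-module with the same submodules.

\begin{thm}\label{reducible}
Let $v$ be a vector in a weak $\Vm$-module. Suppose that $v$ is killed by
all monomials in $\g^{+}$ of sufficiently large total index. Then $v$ lies
in a finite direct sum of irreducible submodules, each isomorphic up to
parity to one of the finitely many modules
\begin{equation}\label{list}
\bigotimes_{i=1}^{n}L(c_{m_i},h_{m_i}^{j_i,k_i},q_{m_i}^{j_i,k_i}),
\qquad j_i,k_i\in\half+\N,\quad j_i+k_i\le m_i+1.
\end{equation}
\end{thm}

\begin{proof}
We may assume that $v$ has a definite parity. Consider first a vector
killed by $\g^{+}$ in any integrable $\g$-module. By Proposition
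\ref{lowest}, it is a finite sum of common eigenvectors of all the zero
modes, each killed by $\g^{+}$. By Proposition \ref{irred}, each of these
generates a quotient of an irreducible module (\ref{list}). So the vector
generates a finite direct sum of modules (\ref{list}).

In general, only finitely many monomials in $\g^{+}$ fail to kill $v$. List
the resulting vectors in order of decreasing total index, ending with $v$.
Each is killed by $\g^{+}$ modulo the earlier ones. Hence $U(\g)v$ has
finite length, with composition factors (\ref{list}).

It remains to split an integrable extension $0\to M_1\to X\to M_2\to0$ of
two such modules, with lowest weights $h_1$ and $h_2$. The module $X$ is
the direct sum of finite-dimensional generalized eigenspaces of $L(0)$. If
$h_2\le h_1$, lift the lowest weight vector of $M_2$ to the generalized
eigenspace for $h_2$. The lift is killed by $\g^{+}$, so it generates a
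completely reducible submodule mapping onto $M_2$, and the sequence splits.
If $h_2>h_1$, take graded duals using (\ref{anti}). This exchanges $M_1$
and $M_2$, and it preserves the family of relations (\ref{modes}), so the
first case applies.
\end{proof}

\begin{cor}\label{modules}
Every lower-truncated generalized $\Vm$-module is a direct sum of modules
{\rm(\ref{list})}, up to parity, and its weights lie in $\frac1D\N$. For a
$\Vm$-module $W$ the sum is finite, and $\dim W/C_1(W)<\infty$.
\end{cor}

\begin{proof}
Theorem \ref{reducible} applies to every vector, and
$jk-\frac14\in\half\N$. For a module the sum is finite because the weight
spaces are finite-dimensional. Each mode in $\mathfrak{c}$ has the form
$u_{-1}$ with $u$ of positive weight. So, for $W$ as in (\ref{list}), PBW
and Proposition \ref{cofinite} give
$\dim W/C_1(W)\le\prod_i4(m_i+1)$.
\end{proof}

\section{Convergence and analytic extension of products of intertwining
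operators}

Let $V$ be in the class $\mathcal{C}_{m_1;\dots;m_n}$; for example, $V$ may
be $L(c_m,0,0)$. Consider a product of intertwining operators among
$V$-modules,
\[
F=\langle w_0,\Y_1(w_1,z_1)\cdots\Y_p(w_p,z_p)w_{p+1}\rangle .
\]
Here $w_0\in W_0'$ and $w_i\in W_i$ ($1\le i\le p+1$) are homogeneous, of
weights $d_0$ and $d_i$.

The \emph{convergence and extension property} of \cite{H1} concerns $p=2$.
It requires that $F$ converge absolutely for $|z_1|>|z_2|>0$, and that $F$
continue analytically to the region $|z_2|>|z_1-z_2|>0$ as a finite sum
\[
\sum_a z_2^{r_a}(z_1-z_2)^{s_a}f_a\Bigl(\frac{z_1-z_2}{z_2}\Bigr).
\]
The $f_a$ must be holomorphic on the unit disc, the $r_a$ and $s_a$ must be
real, and $d_1+d_2+s_a>N$ must hold for an integer $N$ depending only on
$\Y_1$ and $\Y_2$. This section proves the following theorem.

\begin{thm}\label{main}
\begin{enumerate}
\item For every $p$, the series $F$ converges absolutely when
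$|z_1|>\cdots>|z_p|>0$.
\item For $p=2$, there are holomorphic functions $f_0,\dots,f_{D-1}$ on the
unit disc such that $F$ continues analytically to $|z_2|>|z_1-z_2|>0$ as
\[
\sum_{a=0}^{D-1}z_2^{\,d_0-d_3-a/D}(z_1-z_2)^{a/D-d_1-d_2}
f_a\Bigl(\frac{z_1-z_2}{z_2}\Bigr).
\]
\end{enumerate}
In particular, products of intertwining operators for $V$ have the
convergence and extension property, with $N=-1$.
\end{thm}

Modules and intertwining operators for $V$ are also modules and
intertwining operators for $\Vm$. So we may assume that $V=\Vm$. Put
\[
\Phi=z_1^{-d_0}\,z_1^{d_1}\cdots z_p^{d_p}\,z_p^{d_{p+1}}F,\qquad
\xi_j=z_{j+1}/z_j\quad(1\le j<p).
\]
The part of $\Phi$ that passes through intermediate weights
$h_1,\dots,h_{p-1}$ is a constant times $\prod_j\xi_j^{h_j}$. By Corollary
\ref{modules}, $\Phi$ is therefore a formal power series in the
$\xi_j^{1/D}$. We write $\Phi[aw_j]$ for the series obtained by replacing
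$w_j$ with $aw_j$, normalized using the new weight.

Let $u\in V$ be homogeneous of weight $\Delta>0$, and put
$\kappa=\lfloor\Delta\rfloor$. Define $\phi_l$ by
\[
x^{\Delta-\kappa}\frac{\eta^{\kappa}}{\eta-x}
=\sum_{l\ge0}\phi_l(x)(\eta-1)^l .
\]
Then $\phi_l(x)$ is $x^{\Delta-\kappa}$ times a polynomial in $(1-x)^{-1}$
of degree $l+1$ with no constant term. Since $\Delta-\kappa\in\{0,\half\}$,
it is a convergent power series in $x^{1/2}$ for $|x|<1$, and in $x^{-1/2}$
for $|x|>1$.

\begin{lemma}\label{recursion}
For $1\le i\le p$,
\begin{align}
\Phi[u_{-1}w_i]={}&-\sum_{l\ge0}\binom{\kappa}{l+1}\Phi[u_lw_i]
+\sum_{\substack{1\le j\le p\\ j\ne i}}\ \sum_{l\ge0}
\pm\phi_l(z_i/z_j)\,\Phi[u_lw_j]\nonumber\\
&+\sum_{l<\kappa}\pm(z_i/z_1)^{\Delta-l-1}\,\Phi[u_l^{T}w_0]
\label{rec}\\
&+\sum_{l\ge\kappa}\pm(z_p/z_i)^{l+1-\Delta}\,\Phi[u_lw_{p+1}].\nonumber
\end{align}
The sums are finite, the coefficients are expanded in powers of the
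$\xi_j^{1/2}$, and the signs do not depend on $w_0$ or $w_{p+1}$.
\end{lemma}

\begin{proof}
Apply (\ref{jacobi}) to $\Y_i$ with
$g(y)=z_i^{\Delta-\kappa}y^{\kappa}/(y-z_i)$. We have
\[
g^{\infty}=\sum_{l<\kappa}z_i^{\Delta-l-1}y^l,\qquad
g^{0}=-\sum_{l\ge\kappa}z_i^{\Delta-l-1}y^l .
\]
Using the commutator formula, move the resulting modes of $u$ to the left
end and to the right end of the product, respectively. Each power of the
$\xi_j$ receives only finitely many contributions. Passing $\Y_j$ produces
$\Y_j(u_lw_j,z_j)$ times the $l$-th Taylor coefficient of $g$ at $z_j$,
which is $z_j^{\Delta-l-1}\phi_l(z_i/z_j)$. At $z_i$, the coefficient of
$(y-z_i)^l$ in $g$ is $z_i^{\Delta-l-1}\binom{\kappa}{l+1}$ for $l\ge-1$.
Since $u_l$ raises weights by $\Delta-l-1$, normalizing gives (\ref{rec}).
\end{proof}

Every term on the right of (\ref{rec}) has smaller $d_1+\cdots+d_p$ than
the left side, and neither $d_0$ nor $d_{p+1}$ is increased. By Corollary
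\ref{modules}, we can choose finite-dimensional graded complements $B_i$ of
$C_1(W_i)$ for $1\le i\le p$. Fix $d$, and call $(w_0,\dots,w_{p+1})$
\emph{basic} if each $w_i$ ($1\le i\le p$) belongs to a fixed homogeneous
basis of $B_i$, and $w_0$, $w_{p+1}$ belong to fixed homogeneous bases of
the subspaces of weight at most $d$. There are finitely many basic tuples.

\begin{proof}[Proof of Theorem {\rm\ref{main}(1)}]
Let $\mathcal{O}$ be the ring of power series in the $\xi_j^{1/2}$ that
converge on the unit polydisc. Let $\Psi$ be the vector whose entries are
the series $\Phi$ for the basic tuples. The coefficients in (\ref{rec}) lie
in $\mathcal{O}$. By induction on $d_1+\cdots+d_p$, every $\Phi$ with
$d_0,d_{p+1}\le d$ is an $\mathcal{O}$-linear combination of the entries of
$\Psi$.

Now $z_i\partial_{z_i}\Phi$ is $\Phi[L(-1)w_i]$ plus a constant multiple of
$\Phi$, and $\xi_j\partial_{\xi_j}=\sum_{i>j}z_i\partial_{z_i}$. Hence
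\[
\sum_j\xi_j\partial_{\xi_j}\Psi=M\Psi
\]
for a matrix $M=\sum_\beta M_\beta\xi^\beta$ over $\mathcal{O}$. Write
$\Psi=\sum_\alpha\Psi_\alpha\xi^\alpha$, fix $0<\rho<1$, and put
\[
K=\sum_\beta\|M_\beta\|\rho^{|\beta|}<\infty,\qquad
a_s=\sum_{|\alpha|=s}\|\Psi_\alpha\|\rho^{s}\quad(s\in\tfrac1D\N).
\]
The equation gives $sa_s\le K\max_{s'\le s}a_{s'}$. So
$a_s\le\max_{s'<s}a_{s'}$ for $s>K$, and the $a_s$ are bounded. As $\rho$
was arbitrary, $\Psi$ converges absolutely on the unit polydisc. As $d$ was
arbitrary, so does every $\Phi$.
\end{proof}

From now on $p=2$. For $0<\zeta<1$, put $z_1=1+\zeta$, $z_2=1$ and
\[
\Theta=\zeta^{d_1+d_2}F=\zeta^{d_1+d_2}(1+\zeta)^{d_0-d_1}\Phi .
\]
The $L(-1)$-derivative property gives
\begin{equation}\label{deriv}
\zeta\partial_\zeta\Theta=\Theta[L(-1)w_1]+(d_1+d_2)\Theta .
\end{equation}

\begin{lemma}\label{local}
There is a finite set $S\subset\C$, independent of $w_0,\dots,w_3$, such
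that each $\Theta$ is a finite sum of functions
$\zeta^{\sigma}(\log\zeta)^{\nu}g(\zeta)$ with $\sigma\in S$, $\nu\in\N$ and
$g$ holomorphic on the unit disc.
\end{lemma}

\begin{proof}
Rewrite (\ref{rec}) in terms of $\Theta$. Up to powers of $1+\zeta$, this
multiplies the coefficients in the first two sums by $\zeta^{l+1}$, and
those in the last two sums by $\zeta^{\Delta}$. The pole of $\phi_l$ at $1$
has order $l+1$, so all the coefficients become holomorphic functions of
$\zeta^{1/2}$ on the unit disc. At $\zeta=0$ the coefficients in the last
two sums vanish, and the others do not depend on $w_0$ or $w_3$.

Let $\vec\Theta$ be the vector of the functions $\Theta$ for the basic
tuples. Repeat the induction above, decomposing $w_1$ and $w_2$ in a way
that does not depend on $w_0$, $w_3$ or $d$. It expresses each $\Theta$ with
$d_0,d_3\le d$ as a combination of the entries of $\vec\Theta$, with
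coefficients holomorphic in $\zeta^{1/2}$. At $\zeta=0$, this combination
leaves $w_0$ and $w_3$ unchanged and has coefficients depending only on
$w_1$ and $w_2$. By (\ref{deriv}),
\[
\zeta\partial_\zeta\vec\Theta=M(\zeta^{1/2})\vec\Theta,\qquad
M(0)=R\otimes\mathrm{id},
\]
where $M$ is holomorphic on the unit disc, and $R$ is a matrix that is indexed by the
basis of $B_1\otimes B_2$ and does not depend on $d$.

In the variable $\zeta^{1/2}$ this system has a simple pole at $0$ and no
other singularity in the unit disc. By the classical theory
\cite[Chapter 4]{CL}, each solution is a finite sum of terms
$\zeta^{\lambda}(\log\zeta)^{\nu}g(\zeta^{1/2})$, where $\lambda$ is an
eigenvalue of $R$ and $g$ is holomorphic on the unit disc. Splitting into
even and odd parts in $\zeta^{1/2}$, we can take for $S$ the set of the
numbers $\lambda$ and $\lambda+\half$.
\end{proof}

Expansions of this kind are unique. So there are linear maps
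$A_{s,\nu}(w_1,w_2):W_3\to\overline{W_0}$, which vanish unless
$s\in S+\N$, such that
\begin{equation}\label{ope}
\Theta=\sum_{s,\nu}\langle w_0,A_{s,\nu}(w_1,w_2)w_3\rangle\,
\zeta^{s}(\log\zeta)^{\nu}.
\end{equation}
To determine which $s$ and $\nu$ occur, we place these maps in a weak module.

\begin{lemma}\label{hom}
For $\epsilon\in\Z_2$, let $\Hh^{\epsilon}$ be the space of linear maps
$A:W_3\to\overline{W_0}$ such that, for each homogeneous $u\in V$, the series
\[
[Y(u,y),A]=Y(u,y)A-(-1)^{\epsilon|u|}AY(u,y)
\]
is annihilated by a power of $y-1$. Then $\Hh=\Hh^0\oplus\Hh^1$ has a weak
$V$-module structure in which, for $l\ge0$, the mode $u_l$ sends $A$ to
$\Res_y(y-1)^l[Y(u,y),A]$.
\end{lemma}

\begin{proof}
The matrix coefficients of $Y(u,y)A$ and $(-1)^{\epsilon|u|}AY(u,y)$ between
$w_0$ and $w_3$ are the expansions at $\infty$ and at $0$ of one element of
$\C[y^{\pm1},(y-1)^{-1}]$. Define the matrix coefficient of
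$Y_{\Hh}(u,y-1)A$ to be the expansion of this element at $y=1$. The order of
the pole there is bounded independently of $w_0$ and $w_3$, which gives lower
truncation. The vacuum acts as the identity, and the residue theorem gives
the stated formula for $l\ge0$.

Given $u$, $v$ and $A$, choose $K$ so that $Y(u,y_1)$, $Y(v,y_2)$ and $A$
supercommute after multiplication by $Q=((y_1-y_2)(y_1-1)(y_2-1))^K$. Then
$Q$ times a matrix coefficient of their product is a Laurent polynomial. So
the six orderings are, up to the usual signs, expansions of one function
$\varrho\in Q^{-1}\C[y_1^{\pm1},y_2^{\pm1}]$.

The coefficient of $(y_2-1)^{-l-1}$ in $\varrho$ is a rational function of
$y_1$. Its expansions at $\infty$ and at $0$ are the matrix coefficients of
$Y(u,y_1)(v_lA)$ and $(-1)^{(\epsilon+|v|)|u|}(v_lA)Y(u,y_1)$, and the order
of its pole at $1$ is bounded in terms of $K$ and $l$. Thus $v_lA\in\Hh$,
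and $Y_{\Hh}(u,y_1-1)Y_{\Hh}(v,y_2-1)A$ is given by the expansion of $\varrho$
for $|y_2-1|<|y_1-1|<1$. The product in the opposite order is given, with
the sign $(-1)^{|u||v|}$, by the expansion for $|y_1-1|<|y_2-1|<1$. By
associativity in $W_0$, the coefficient of $(y_1-y_2)^{-l-1}$ in $\varrho$ is
the rational function of $y_2$ attached to $u_lv$ and $A$. The Jacobi
identity now follows from the residue theorem, applied at the poles $y_1=1$
and $y_1=y_2$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}(2)}]
Let $u$ be homogeneous of weight $\Delta$, let $l\ge0$ and let
$g\in(y-1)^l\C[y^{\pm1}]$. In the definition of $\Theta$, replace the
operator $\Y_1(w_1,1+\zeta)\Y_2(w_2,1)$ by its supercommutator with
$\Res_yg(y)Y(u,y)$. By the commutator formula, the result is the finite sum
\begin{equation}\label{comm}
\sum_{a\ge0}\frac{\zeta^{a+1-\Delta}}{a!}
\Bigl(g^{(a)}(1+\zeta)\,\Theta[u_aw_1]
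+(-1)^{|u||w_1|}g^{(a)}(1)\,\Theta[u_aw_2]\Bigr).
\end{equation}
Each coefficient here is $\zeta^{l+1-\Delta}$ times a function holomorphic
at $0$. Compare with (\ref{ope}), giving $A_{s,\nu}(w_1,w_2)$ the parity
$|w_1|+|w_2|$. We find that $\Res_yg(y)[Y(u,y),A_{s,\nu}(w_1,w_2)]$ is a
finite linear combination of maps $A_{s',\nu}(\cdot,\cdot)$ with
\[
s'\in s-(l+1-\Delta)-\N .
\]
These maps vanish when the real part of $s'$ is below a fixed bound.

Taking $l$ large and $g$ arbitrary, we see that
$A_{s,\nu}(w_1,w_2)\in\Hh$. Taking $g=(y-1)^l$, we see that a mode in
$\g^{+}$ lowers the real part of $s$ by at least its index. So Theorem
\ref{reducible} applies to $A_{s,0}=A_{s,0}(w_1,w_2)$. It shows that
$A_{s,0}$ is a finite sum $\sum_hA^{(h)}$ of $L(0)$-eigenvectors in $\Hh$,
with distinct eigenvalues $h\in\frac1D\N$.

When $u$ is the Virasoro element and $g=y-1$, the sum (\ref{comm}) equals
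$\zeta\partial_\zeta\Theta$, by (\ref{deriv}). Hence
$L(0)A_{s,\nu}=sA_{s,\nu}+(\nu+1)A_{s,\nu+1}$ in $\Hh$, and so
\[
\nu!\,A_{s,\nu}=(L(0)-s)^{\nu}A_{s,0}=\sum_h(h-s)^{\nu}A^{(h)} .
\]
By Lemma \ref{local}, each matrix coefficient of the left side vanishes for
all large $\nu$. The numbers $h-s$ are distinct, so $A^{(h)}=0$ for
$h\ne s$. Therefore $A_{s,\nu}=0$ unless $\nu=0$ and $s\in\frac1D\N$.

Lemma \ref{local} now gives $\Theta=\sum_{a=0}^{D-1}\zeta^{a/D}f_a(\zeta)$
with each $f_a$ holomorphic on the unit disc. Since $F$ is homogeneous of
degree $d_0-d_1-d_2-d_3$ in $z_1$ and $z_2$, the asserted formula holds for
real $z_1>z_2>z_1-z_2>0$. It therefore gives the analytic continuation
of $F$.
\end{proof}

\section{The vertex tensor categories and intertwining operator
superalgebras}

Two algebraic hypotheses of the general theory remain to be checked. An
algebra is \emph{rational} in the sense of \cite{HL1} if it has finitely
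many irreducible modules, all its modules are completely reducible, and all
its fusion rules are finite.

\begin{prop}\label{rational}
The algebra $\Vm$ is rational. If $V$ is in the class
$\mathcal{C}_{m_1;\dots;m_n}$, then every finitely-generated lower-truncated
generalized $V$-module is a module.
\end{prop}

\begin{proof}
By Corollary \ref{modules}, the first assertion reduces to the finiteness of
fusion rules. Take $p=1$ in Section 3, with $W_0$, $W_1$ and $W_2$
irreducible. Suppose that $\langle w_0,\Y_1(w_1,1)w_2\rangle=0$ whenever $w_0$
and $w_2$ have lowest weight and $w_1\in B_1$. By (\ref{rec}) and induction
on $d_1$, the same holds for all $w_1$. Any $w_2$ of higher weight lies in
$\g^{-}W_2$, and any $w_0$ of higher weight lies in $(\g^{+})^{T}W_0'$. The
commutator formula and induction on $d_0+d_2$ then give $\Y_1=0$. The lowest
weight spaces are one-dimensional, so the fusion rule is at most $\dim B_1$.

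Let $X$ be a finitely-generated lower-truncated generalized $V$-module. By
Corollary \ref{modules}, $X$ is a direct sum of irreducible $\Vm$-modules,
and the generators lie in a finite subsum $M$. By weak associativity, $X$ is
spanned by the vectors $u_lw$ with $u\in V$ and $w\in M$
\cite[Proposition 4.5.6]{LL}. So, for an irreducible $\Vm$-module $W$, the map
$\pi\mapsto\pi\circ Y(\cdot,x)|_M$ embeds $\Hom_{\Vm}(X,W)$ in the space of
$\Vm$-intertwining operators of type $\binom{W}{V\,M}$. That space is
finite-dimensional. Hence $X$ is a finite direct sum of irreducible
$\Vm$-modules, and so it is a $V$-module.
\end{proof}

The general theory that we quote is \cite[Theorems 3.1 and 3.2]{H2}, which
rests on \cite{HL1}, \cite{HL2} and \cite{H1}, together with
\cite[Theorem 2.5]{H3}. We use it for superalgebras exactly as in Section 4
of \cite{HM1} and of \cite{HM2}. It states that the four conclusions below
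(the last without the words ``$N=2$ superconformal'') hold for every $V$
with the following properties:
\begin{itemize}
\item[(a)] $V$ has a rational vertex operator subalgebra, and all
$V$-modules have real weights.
\item[(b)] Every finitely-generated lower-truncated generalized $V$-module
is a module.
\item[(c)] Products of two intertwining operators have the convergence and
extension property, and products of any number $p$ of them converge
absolutely for $|z_1|>\cdots>|z_p|>0$.
\end{itemize}

\begin{thm}[Huang and Milas \cite{HM2}]
Let $V$ be in the class $\mathcal{C}_{m_1;\dots;m_n}$.
\begin{enumerate}
\item Intertwining operators for $V$ are associative. That is, iterates
$\Y_4(\Y_3(w_1,z_1-z_2)w_2,z_2)$ converge absolutely for
$|z_2|>|z_1-z_2|>0$; and on the region $|z_1|>|z_2|>|z_1-z_2|>0$, every
product $\Y_1(w_1,z_1)\Y_2(w_2,z_2)$ equals such an iterate, and conversely.
\item Intertwining operators for $V$ are commutative. That is, every such
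product continues analytically to
$(-1)^{|w_1||w_2|}\Y_5(w_2,z_2)\Y_6(w_1,z_1)$ on $|z_2|>|z_1|>0$, for some
intertwining operators $\Y_5$ and $\Y_6$.
\item The $V$-modules form a vertex tensor category with the central charge
of $V$ and with the tensor product bifunctors $\boxtimes_{P(z)}$. In
particular, they form a braided tensor category under $\boxtimes_{P(1)}$.
\item If $V$ is rational, as is assumed in {\rm\cite[Theorem 4.4]{HM1}} and as
holds for $V=\Vm$, then the direct sum of the inequivalent irreducible
$V$-modules, with all the intertwining operators among them, is an $N=2$
superconformal intertwining operator superalgebra.
\end{enumerate}
\end{thm}

\begin{proof}
Properties (a) and (b) follow from Corollary \ref{modules} and Proposition
\ref{rational}. Property (c) is Theorem \ref{main}. In the last conclusion,
``$N=2$ superconformal'' means only that the distinguished summand $V$
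carries its $N=2$ structure, which is given.
\end{proof}

\begin{thebibliography}{FST2}
\small

\bibitem[A1]{A1} D. Adamovi\'c, Representations of the $N=2$ superconformal
vertex algebra, {\em Int. Math. Res. Not.} (1999), 61--79.

\bibitem[A2]{A2} D. Adamovi\'c, Rationality of unitary $N=2$ vertex operator
superalgebras, arXiv:math/9909055.

\bibitem[A3]{A3} D. Adamovi\'c, Vertex algebra approach to fusion rules for
$N=2$ superconformal minimal models, {\em J. Algebra} {\bf 239} (2001),
549--572.

\bibitem[CKM]{CKM} T. Creutzig, S. Kanade and R. McRae, Tensor categories for
vertex operator superalgebra extensions, arXiv:1705.05017.

\bibitem[CL]{CL} E. A. Coddington and N. Levinson, {\em Theory of Ordinary
Differential Equations}, McGraw-Hill, 1955.

\bibitem[D]{D} M. D\"orrzapf, The embedding structure of unitary $N=2$
minimal models, {\em Nucl. Phys.} {\bf B529} (1998), 639--655.

\bibitem[DH]{DH} C. Dong and J. Han, Some finite properties for vertex
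operator superalgebras, {\em Pacific J. Math.} {\bf 258} (2012), 269--290.

\bibitem[FHL]{FHL} I. B. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic
approaches to vertex operator algebras and modules, {\em Mem. Amer. Math.
Soc.} {\bf 104} (1993).

\bibitem[FST1]{FST1} B. L. Feigin, A. M. Semikhatov and I. Yu. Tipunin,
Equivalence between chain categories of representations of affine $sl(2)$
and $N=2$ superconformal algebras, {\em J. Math. Phys.} {\bf 39} (1998),
3865--3905.

\bibitem[FST2]{FST2} B. L. Feigin, A. M. Semikhatov and I. Yu. Tipunin, A
semi-infinite construction of unitary $N=2$ modules, arXiv:hep-th/0004066.

\bibitem[FZ]{FZ} I. B. Frenkel and Y. Zhu, Vertex operator algebras
associated to representations of affine and Virasoro algebras, {\em Duke
Math. J.} {\bf 66} (1992), 123--168.

\bibitem[G]{G} D. Gepner, Space-time supersymmetry in compactified string
theory and superconformal models, {\em Nucl. Phys.} {\bf B296} (1988),
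757--778.

\bibitem[GP]{GP} B. R. Greene and M. R. Plesser, Duality in Calabi-Yau moduli
space, {\em Nucl. Phys.} {\bf B338} (1990), 15--37.

\bibitem[H1]{H1} Y.-Z. Huang, A theory of tensor products for module
categories for a vertex operator algebra, IV, {\em J. Pure Appl. Algebra}
{\bf 100} (1995), 173--216.

\bibitem[H2]{H2} Y.-Z. Huang, Virasoro vertex operator algebras, the
(nonmeromorphic) operator product expansion and the tensor product theory,
{\em J. Algebra} {\bf 182} (1996), 201--234.

\bibitem[H3]{H3} Y.-Z. Huang, Generalized rationality and a ``Jacobi
identity'' for intertwining operator algebras, arXiv:q-alg/9704008.

\bibitem[H4]{H4} Y.-Z. Huang, Differential equations and intertwining
operators, {\em Commun. Contemp. Math.} {\bf 7} (2005), 375--400.

\bibitem[H5]{H5} Y.-Z. Huang, $C_1$-cofiniteness and vertex tensor
categories, arXiv:2509.20737.

\bibitem[HL1]{HL1} Y.-Z. Huang and J. Lepowsky, A theory of tensor products
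for module categories for a vertex operator algebra, I, II, {\em Selecta
Math.} {\bf 1} (1995), 699--756, 757--786; III, {\em J. Pure Appl. Algebra}
{\bf 100} (1995), 141--171.

\bibitem[HL2]{HL2} Y.-Z. Huang and J. Lepowsky, Tensor products of modules
for a vertex operator algebra and vertex tensor categories, in: {\em Lie
Theory and Geometry}, Birkh\"auser, 1994, 349--383.

\bibitem[HL3]{HL3} Y.-Z. Huang and J. Lepowsky, Intertwining operator
algebras and vertex tensor categories for affine Lie algebras, {\em Duke
Math. J.} {\bf 99} (1999), 113--134.

\bibitem[HM1]{HM1} Y.-Z. Huang and A. Milas, Intertwining operator
superalgebras and vertex tensor categories for superconformal algebras, I,
arXiv:math/9909039.

\bibitem[HM2]{HM2} Y.-Z. Huang and A. Milas, Intertwining operator
superalgebras and vertex tensor categories for superconformal algebras, II,
arXiv:math/0004039.

\bibitem[L1]{L1} H. Li, Local systems of vertex operators, vertex
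superalgebras and modules, {\em J. Pure Appl. Algebra} {\bf 109} (1996),
143--195.

\bibitem[L2]{L2} H. Li, Some finiteness properties of regular vertex operator
algebras, {\em J. Algebra} {\bf 212} (1999), 495--514.

\bibitem[LL]{LL} J. Lepowsky and H. Li, {\em Introduction to Vertex Operator
Algebras and Their Representations}, Birkh\"auser, 2004.

\bibitem[N]{N} W. Nahm, Quasi-rational fusion products, {\em Int. J. Mod.
Phys.} {\bf B8} (1994), 3693--3702.

\end{thebibliography}

\end{document}
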